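\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Root}{\mathrm{Root}}
\newcommand{\Seal}{\mathrm{Seal}}
\newcommand{\tle}{\trianglelefteq}

\title[Capturing schemes from diamond]{On capturing schemes: a short proof that $\Diamond$ implies $FCA(part)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Construction scheme, capturing, diamond principle, morass}

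\begin{document}

\begin{abstract}
We give a short and self-contained proof that Jensen's $\Diamond$-principle yields a $\cP$-fully capturing construction scheme for every good type and every partition $\cP$ compatible with it. The scheme is built by recursion, and the induction hypothesis speaks of one ordinal at a time. It is preserved because each new ordinal can be made to imitate an old one.
\end{abstract}

\maketitle

\section{Introduction}

Many structures of size $\omega_1$ can be assembled from finite ones by repeated amalgamation. The construction schemes of Stevo Todor\v{c}evi\'c \cite{T}, which generalize the simplified $(\omega,1)$-morasses of Daniel Velleman \cite{V}, prescribe which finite sets are to be amalgamated at each step. A scheme is \emph{capturing} when, roughly, every uncountable family of finite sets has members that meet in corresponding places of one amalgamation. Such schemes produce Suslin trees, destructible gaps and entangled sets of reals, among other objects \cite{LT,C}. The strongest of the capturing axioms studied in \cite{C} is $FCA(part)$, and the main theorem of that work is the following.

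\begin{theorem}\label{main}
If $\Diamond$ holds, then so does $FCA(part)$.
\end{theorem}

The statement goes back to \cite{T}, where according to \cite{C} the argument is incomplete. It was proved by Jorge Cruz Chapital, Osvaldo Guzm\'an and Todor\v{c}evi\'c \cite{CGT}, and a detailed account is in \cite[Chapter 5]{C}. Damjan Kalajdzievski and Fulgencio Lopez \cite{KL} obtained such schemes by adding uncountably many Cohen reals. Cruz Chapital \cite{C2} later split capturing into two properties, one following from $\clubsuit$ and the other from $CH$.

The proof in \cite{C} extends a scheme from a countable limit ordinal $\gamma$ to $\gamma+\omega$ by finite approximations. The hard part is to make the new ordinals respect the guesses made at earlier stages. There, the induction hypothesis is applied to the largest old ordinal of an approximation, so it has to predict where the new ordinals will land. This leads to the property $IH_2$, which quantifies over sets of pairs built from block interval sequences, and to a transfer lemma that moves such sets between ordinals and between levels.

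We show that no prediction is needed. An approximation arises from an old set by replacing its points from some $\alpha$ onwards with $\gamma,\gamma+1,\dots$. If we keep $\alpha$ fixed and raise the level, then $\gamma+t$ eventually occupies exactly the position of the old ordinal $\alpha+t$. So we apply the induction hypothesis to $\alpha+t$. Any requirement that depends only on the position of an ordinal and on what lies below a fixed $\delta<\gamma$, and that has to be met at infinitely many levels, then passes to the new ordinals. This is Lemma \ref{inherit}, whose proof takes a few lines. It replaces the block interval sequences, the good sets, the two guessing relations and the transfer lemma of \cite{C}. Ordinal metrics and the two-case form of $IH_2$ are not needed either, and the partition is handled in the same argument.

The rest of the framework comes from \cite{T} and \cite{C}: the recursion along limit ordinals, the forcing $\mathbb{P}(\F)$ and the cut operation, the property $IH_1$ (our root promises), and the idea of placing an ordinal right after a longest captured tuple from the guessed set. The facts in Section \ref{directed} are also known in substance; see \cite{T,KL,C}. We prove all that we use, so no result about construction schemes is assumed.

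\subsection*{Structure of the paper}
Section \ref{prelim} contains the definitions, and Section \ref{directed} the finite combinatorics. In Section \ref{forcing} we extend a scheme from $\gamma$ to $\gamma+\omega$. In Section \ref{diamond} we prove Theorem \ref{main}.

\section{Preliminaries and notation}\label{prelim}

For a finite set of ordinals $F$, we write $F(a)$ for its $a$-th element, counting from $0$, and $F[C]$ for $\{F(a):a\in C\}$. The \emph{position} of $\beta\in F$ is $|F\cap\beta|$. We write $A\sqsubseteq B$ if $A$ is an initial segment of $B$. The family of non-empty finite subsets of $X$ is $\FIN(X)$, and $\Lim$ is the set of non-zero countable limit ordinals. Jensen's principle $\Diamond$ provides sets $D_\delta\subseteq\delta$, for $\delta\in\Lim$, such that $\{\delta\in\Lim:S\cap\delta=D_\delta\}$ is stationary for every $S\subseteq\omega_1$.

\begin{definition}[Type]
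A \emph{type} is a sequence $\tau=\langle m_k,n_{k+1},r_{k+1}\rangle_{k\in\omega}$ of triples of natural numbers with $m_0=1$ and, for all $l\geq1$,
\[
n_l\geq2,\qquad r_l<m_{l-1},\qquad m_l=r_l+n_l(m_{l-1}-r_l).
\]
A partition $\cP$ of $\omega$ is \emph{compatible} with $\tau$ if for all $P\in\cP$ and $r\in\omega$ there are infinitely many $l\in P$ with $r_l=r$. The type is \emph{good} if $\{\omega\}$ is compatible with it.
\end{definition}

From now on $\tau$ is a good type and $\cP$ is a partition compatible with it. Note that $\cP$ is countable and that the numbers $m_k$ are strictly increasing.

\begin{definition}[Root and pieces]
A \emph{$k$-set}, or a set of \emph{level} $k$, is a subset of $\omega_1$ of size $m_k$. Let $F$ be an $l$-set with $l\geq1$. Its \emph{root} $R(F)$ consists of its first $r_l$ elements. The remaining elements form $n_l$ consecutive \emph{blocks} of size $m_{l-1}-r_l$. For $i<n_l$, the \emph{piece} $F_i$ is the $(l-1)$-set formed by the root and the $i$-th block.
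\end{definition}

\begin{definition}[Construction scheme]\label{scheme}
Let $X\subseteq\omega_1$ and $\F\subseteq\FIN(X)$, and let $\F_k$ be the set of members of rank $k$ in $(\F,\subsetneq)$. Then $\F$ is a \emph{construction scheme} over $X$ of type $\tau$ if it is cofinal in $\FIN(X)$ and, for each $k$:
\begin{enumerate}[label=(\alph*)]
\item the members of $\F_k$ are $k$-sets;
\item $E\cap F\sqsubseteq E,F$ whenever $E,F\in\F_k$;
\item the pieces of each member of $\F_{k+1}$ belong to $\F_k$.
\end{enumerate}
\end{definition}

\begin{definition}[Full capturing]
Let $\F$ be a construction scheme over $\omega_1$ and $l\geq1$. A family of $n_l$ distinct finite sets is \emph{fully captured at level $l$} if it equals $\{F_i[C]:i<n_l\}$ for some $F\in\F_l$ and $C\subseteq m_{l-1}$. (By (b), any member of $\F_l$ covering the family can then serve as $F$.) The scheme is \emph{$\cP$-fully capturing} if for each uncountable $\mathcal S\subseteq\FIN(\omega_1)$ and each $P\in\cP$, there are infinitely many $l\in P$ at which some subfamily of $\mathcal S$ is fully captured.
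\end{definition}

The axiom $FCA(part)$ says that for all such $\tau$ and $\cP$, some construction scheme over $\omega_1$ of type $\tau$ is $\cP$-fully capturing.

\section{Directed schemes}\label{directed}

Write $E\tle F$ if $E$ is obtained from $F$ by passing to a piece finitely many times, possibly zero. This is a partial order. If $E\tle F$ and $\varphi:F\to F'$ is an increasing bijection, then $\varphi[E]\tle F'$.

\begin{lemma}\label{finite}
Let $F$ be an $l$-set, $\alpha\in F$ and $k\leq l$.
\begin{enumerate}[label=$(\alph*)$]
\item There is a $k$-set $E\tle F$ with $\alpha\in E$ and $E\setminus\alpha\sqsubseteq F\setminus\alpha$.
\item If $E,E'\tle F$ are $k$-sets containing $\alpha$, then $E\cap\alpha=E'\cap\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $l$. Both parts are trivial for $l=k$, so let $l>k$.

For (a), take the least $i$ with $\alpha\in F_i$. Either $i=0$ and $F_0\sqsubseteq F$, or $\alpha$ lies in the $i$-th block. In both cases $F_i\setminus\alpha\sqsubseteq F\setminus\alpha$, and we apply the induction hypothesis to $F_i$.

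For (b), say $E\tle F_i$ and $E'\tle F_j$. If $i\neq j$, then $\alpha\in R(F)$, so the increasing bijection $F_j\to F_i$ fixes all points up to and including $\alpha$. Replacing $E'$ with its image, we may therefore assume that $i=j$. Now apply the induction hypothesis to $F_i$.
\end{proof}

\begin{definition}[Directed scheme]
A \emph{directed scheme} over an infinite set $X\subseteq\omega_1$ is a family $\F$ of $k$-sets, for varying $k$, which has union $X$, is closed under taking pieces, and contains a $\tle$-upper bound for any two of its members.
\end{definition}

\begin{lemma}\label{basic}
Let $\F$ be a directed scheme over $X$.
\begin{enumerate}[label=$(\alph*)$]
\item $\F_k$ is the set of $k$-sets in $\F$.
\item If $E\in\F_k$ and $l\geq k$, then $E\tle F$ for some $F\in\F_l$. Each finite subset of $X$ is contained in a member of $\F_l$ for all large $l$.
\item If $E,F\in\F_k$ and $\alpha\in E\cap F$, then $E\cap\alpha=F\cap\alpha$.
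\end{enumerate}
In particular, $\F$ is a construction scheme over $X$ of type $\tau$.
\end{lemma}

\begin{proof}
A $k$-set in $\F$ properly contains only members of lower level, and one of these has level $k-1$ if $k>0$. So (a) follows by induction. By directedness, $\F$ is cofinal in $\FIN(X)$. As $X$ is infinite, each $E\in\F_k$ lies $\tle$-below a member of level at least $l$, and the descent from that member to $E$ passes through an $l$-set. This gives (b). For (c), apply Lemma \ref{finite}(b) to an upper bound of $E$ and $F$. Finally, (c) is a restatement of Definition \ref{scheme}(b).
\end{proof}

It is enough to capture single ordinals, as observed in \cite[Lemma 7.1]{T}.

\begin{lemma}\label{points}
Let $\F$ be a directed scheme over $\omega_1$. Suppose that for each uncountable $S\subseteq\omega_1$ and each $P\in\cP$, there are infinitely many $l\in P$ for which some $F\in\F_l$ and $a\in[r_l,m_{l-1})$ satisfy $F_i(a)\in S$ for all $i<n_l$. Then $\F$ is $\cP$-fully capturing.
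\end{lemma}

\begin{proof}
Let $\mathcal S\subseteq\FIN(\omega_1)$ be uncountable, and cover each $A\in\mathcal S$ by some $E_A\in\F$. After shrinking $\mathcal S$, all the $E_A$ have the same level $k$, and $A=E_A[B]$ for a fixed $B\subseteq m_k$. The set $S=\{\max A:A\in\mathcal S\}$ is uncountable. Take $l>k$, $F$ and $a$ as in the hypothesis, and $A_i\in\mathcal S$ with $\max A_i=F_i(a)$. These sets are distinct, since $a\geq r_l$.

By Lemma \ref{finite}(a), some $k$-set $F_0[K]\tle F_0$ contains $F_0(a)$. Then $F_i[K]\tle F_i$ is a member of $\F_k$ containing $\max A_i$. By Lemma \ref{basic}(c), it agrees with $E_{A_i}$ up to that point. Hence $A_i=F_i[K[B]]$ for all $i<n_l$.
\end{proof}

\section{Promises and the forcing $\mathbb{P}(\F)$}\label{forcing}

\begin{definition}[Promise]
Let $\delta<\omega_1$. Consider the pairs $(F,\beta)$ where $F$ is an $l$-set for some $l$ and $\beta\in F\setminus\delta$. A set $\Pi$ of such pairs is a \emph{promise at $\delta$} if membership of $(F,\beta)$ in $\Pi$ depends only on
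\[
\text{the level of $F$,\qquad the set $F\cap\delta$,\qquad the position of $\beta$ in $F$.}
\]
A directed scheme $\F$ over an ordinal $\gamma$ \emph{keeps} $\Pi$ if for each $\beta\in[\delta,\gamma)$ there are $F\in\F$ of arbitrarily high level with $(F,\beta)\in\Pi$.
\end{definition}

We need two kinds of promises. The first asks that $\beta$ be the first point after the root.

\begin{definition}[Root promises]
For $P\in\cP$, let $\Root_P$ be the set of pairs $(F,F(r_l))$ where $1\leq l\in P$ and $F$ is an $l$-set. It is a promise at $0$.
\end{definition}

The second asks that $\beta$ come right after a run of points of a given set $D$, and that no longer run be available over the same root. For $l\geq1$, an $l$-set $G$ and $a\in[r_l,m_{l-1})$, put
\[
h_D(G,a)=\max\{\,j<n_l:\ G_i(a)\in D\text{ for all }i<j\,\}.
\]

\begin{definition}[Sealing promises]
Let $\F$ be a directed scheme over $\gamma\in\Lim$, let $D\subseteq\gamma$ and let $P\in\cP$. Then $\Seal_P(\F,D)$ is the set of pairs $(F,F_j(a))$, where $1\leq l\in P$, $F$ is an $l$-set, $j<n_l$, $a\in[r_l,m_{l-1})$ and $F_j(a)\geq\gamma$, such that:
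\begin{enumerate}[label=(S\arabic*)]
\item $R(F)\subseteq\gamma$, and $F_i(a)\in D$ for all $i<j$;
\item $h_D(G,a)\leq j$ for every $G\in\F_l$ with $R(G)=R(F)$.
\end{enumerate}
\end{definition}

This is a promise at $\gamma$. Indeed, the level and the position determine $j$ and $a$, and the points of $F$ mentioned in (S1) and (S2) lie in its initial segment $F\cap\gamma$.

For the remainder of the section, $\gamma\in\Lim$ and $\F$ is a directed scheme over $\gamma$ that keeps all the root promises.

\begin{definition}[The forcing $\mathbb{P}(\F)$]
For $\alpha\in F\in\F$, let
\[
\Cut_\alpha(F)=(F\cap\alpha)\cup[\gamma,\gamma+|F\setminus\alpha|).
\]
This set has the same level as $F$. The sets of this form are the \emph{conditions} of $\mathbb P(\F)$, and $q$ \emph{extends} $p$ if $p\tle q$. A set of conditions is \emph{dense} if it contains an extension of every condition.
\end{definition}

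There are two ways to extend a condition. We can keep the point at which we cut, or we can move it to another block.

\begin{lemma}\label{stay}
If $\alpha\in F\in\F_k$, $\alpha\in G\in\F_l$ and $k\leq l$, then $\Cut_\alpha(F)\tle\Cut_\alpha(G)$.
\end{lemma}

\begin{proof}
By Lemma \ref{finite}(a), there is a $k$-set $E\tle G$ with $\alpha\in E$ and $E\setminus\alpha\sqsubseteq G\setminus\alpha$. The increasing bijection $G\to\Cut_\alpha(G)$ maps $E$ onto $\Cut_\alpha(E)$, which equals $\Cut_\alpha(F)$ by Lemma \ref{basic}(c).
\end{proof}

\begin{lemma}\label{move}
Let $p=\Cut_\alpha(F)$ be a condition of level less than $l$, and let $H\in\F_l$ satisfy $H(r_l)=\alpha$. Suppose that $G\in\F_l$, $R(G)=R(H)$ and $j<n_l$. Then $p$ has an extension $q$ of level $l$ such that
\[
R(q)=R(G),\qquad q_i=G_i\ \text{ for } i<j,\qquad p\tle q_j=R(G)\cup[\gamma,\gamma+m_{l-1}-r_l).
\]
\end{lemma}

\begin{proof}
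Let $q$ be the cut of $G$ at $G_j(r_l)$, the first point of its $j$-th block. The root and the earlier blocks are unchanged, and the $j$-th block becomes $[\gamma,\gamma+m_{l-1}-r_l)$. So $q_j=\Cut_\alpha(H_0)$, which extends $p$ by Lemma \ref{stay}.
\end{proof}

We now prove three density lemmas. The first puts the old scheme inside the new one.

\begin{lemma}\label{cover}
For each $E\in\F$, the conditions $q$ with $E\tle q$ are dense.
\end{lemma}

\begin{proof}
Given $p=\Cut_\alpha(F)$, choose $F'\in\F$ with $E,F\tle F'$. A root promise gives $l$ above the level of $F'$ and $H\in\F_l$ with $H(r_l)=\alpha$. Take $G\in\F_l$ with $F'\tle G$. By Lemma \ref{basic}(c), $G(r_l)=\alpha$ and $R(G)=R(H)$. Thus $G_0$ is the only piece of $G$ containing $\alpha$, and so $E\tle F'\tle G_0$. Lemma \ref{move} with $j=1$ gives an extension $q$ of $p$ with $q_0=G_0$.
\end{proof}

The second is the key step: the new ordinals inherit every old promise.

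\begin{lemma}\label{inherit}
Let $\Pi$ be a promise at some $\delta<\gamma$ that $\F$ keeps, and let $t,N\in\omega$. The conditions $q$ of level above $N$ with $(q,\gamma+t)\in\Pi$ are dense.
\end{lemma}

\begin{proof}
Let $p=\Cut_\alpha(F)$. By Lemma \ref{cover} we may assume that $\delta\in p$, so $\delta<\alpha$. Since $\gamma$ is a limit, $\alpha+t\in[\delta,\gamma)$. Hence there is $G\in\F_l$ with $(G,\alpha+t)\in\Pi$, where $l$ exceeds $N$ and the level of $F$, and is so large that some member of $\F_l$ contains $\{\alpha,\dots,\alpha+t\}$. By Lemma \ref{basic}(c), $G$ contains this interval too.

Let $q=\Cut_\alpha(G)$, which extends $p$ by Lemma \ref{stay}. The sets $q$ and $G$ have the same level, and $q\cap\delta=G\cap\delta$. The position of $\gamma+t$ in $q$ and that of $\alpha+t$ in $G$ both equal $|G\cap\alpha|+t$. Therefore $(q,\gamma+t)\in\Pi$.
\end{proof}

The third allows us to make new promises.

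\begin{lemma}\label{seal}
Let $D\subseteq\gamma$, $P\in\cP$ and $t,N\in\omega$. The conditions $q$ of level above $N$ with $(q,\gamma+t)\in\Seal_P(\F,D)$ are dense.
\end{lemma}

\begin{proof}
Let $p=\Cut_\alpha(F)$. By Lemma \ref{inherit}, applied to a root promise, we may assume that $\gamma+t\in p$. Since $\F$ keeps $\Root_P$, there are $l\in P$, above $N$ and the level of $F$, and $H\in\F_l$ with $H(r_l)=\alpha$. By Lemma \ref{stay}, $\gamma+t\in\Cut_\alpha(H_0)$, so $a=r_l+t$ is less than $m_{l-1}$.

Among the $G\in\F_l$ with $R(G)=R(H)$, choose one for which $j=h_D(G,a)$ is largest. Let $q$ be given by Lemma \ref{move} for this $G$ and $j$. Then $q_j(a)=\gamma+t$. Moreover $R(q)=R(G)\subseteq\gamma$ and $q_i(a)=G_i(a)\in D$ for $i<j$, which is (S1). The choice of $G$ gives (S2).
\end{proof}

\begin{proposition}\label{extend}
Let $D\subseteq\gamma$, and let a countable list of promises at ordinals below $\gamma$ be given, which includes the root promises and all of whose members $\F$ keeps. Then there is a directed scheme $\F'\supseteq\F$ over $\gamma+\omega$ that keeps the listed promises and $\Seal_P(\F,D)$ for every $P\in\cP$.
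\end{proposition}

\begin{proof}
Lemmas \ref{cover}, \ref{inherit} and \ref{seal} give countably many dense sets, as $E$, $\Pi$, $P$, $t$ and $N$ vary. Choose conditions $p^0\tle p^1\tle\cdots$ meeting all of them, and let
\[
\F'=\{E:E\tle p^n\text{ for some }n\}.
\]
This family is directed and closed under taking pieces. It contains $\F$ by Lemma \ref{cover}, and each $\gamma+t$ lies in some $p^n$, so its union is $\gamma+\omega$. For an ordinal below $\gamma$, the sets witnessing the listed promises are already in $\F$. For $\gamma+t$, the sets witnessing both the listed and the new promises are found among the $p^n$.
\end{proof}

\section{The diamond principle and $FCA(part)$}\label{diamond}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a $\Diamond$-sequence $\langle D_\delta\rangle_{\delta\in\Lim}$. We build an increasing sequence of directed schemes $\F^\gamma$ over $\gamma$, for $\gamma\in\Lim\cup\{\omega_1\}$, such that
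\[
\F^\gamma\text{ keeps }\Root_P\text{ and }\Seal_P(\F^\delta,D_\delta)\text{ for all }P\in\cP\text{ and }\delta\in\Lim\cap\gamma.
\]

\smallskip\noindent\underline{Base step}: The set $m_k=\{0,\dots,m_k-1\}$ is the first piece of $m_{k+1}$. So $\F^\omega=\{E:E\tle m_k\text{ for some }k\}$ is a directed scheme over $\omega$. Given $\beta\in\omega$ and $P\in\cP$, infinitely many $l\in P$ satisfy $r_l=\beta$, and for these $(m_l,\beta)\in\Root_P$.

\smallskip\noindent\underline{Successor step}: We obtain $\F^{\gamma+\omega}$ by applying Proposition \ref{extend} to $\F^\gamma$ and $D_\gamma$.

\smallskip\noindent\underline{Limit step}: If $\gamma$ is a limit of limit ordinals, let $\F^\gamma$ be the union of the earlier schemes. It is a directed scheme over $\gamma$. For a required promise at $\delta$ and $\beta\in[\delta,\gamma)$, the witnesses lie in $\F^{\gamma'}$ for any $\gamma'\in\Lim$ with $\beta<\gamma'<\gamma$.

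\smallskip
By Lemma \ref{basic}, $\F=\F^{\omega_1}$ is a construction scheme over $\omega_1$ of type $\tau$. We verify the hypothesis of Lemma \ref{points}. Let $S\subseteq\omega_1$ be uncountable and $P\in\cP$.

For each $\xi<\omega_1$, only countably many tuples $(l,R(F),a,h_S(F,a))$ arise from sets $F\in\F_l$ with $R(F)\subseteq\xi$. Choose $f(\xi)\in\Lim$ so that all of them arise from members of $\F^{f(\xi)}$. The limit ordinals closed under $f$ form a club, so one of them, $\delta$, satisfies $D_\delta=S\cap\delta$. Roots are finite, and $h_S$ agrees with $h_{D_\delta}$ on subsets of $\delta$. Hence:
\begin{itemize}
\item[$(*)$] if $F\in\F_l$, $R(F)\subseteq\delta$ and $a\in[r_l,m_{l-1})$, then some $G\in\F^\delta_l$ satisfies $R(G)=R(F)$ and $h_{D_\delta}(G,a)=h_S(F,a)$.
\end{itemize}

Take any $\beta\in S\setminus\delta$. Since $\F$ keeps $\Seal_P(\F^\delta,D_\delta)$, for infinitely many $l\in P$ there are $F\in\F_l$, $j<n_l$ and $a\in[r_l,m_{l-1})$ such that $\beta=F_j(a)$ and (S1) and (S2) hold for $\F^\delta$ and $D_\delta$. By (S1) and the choice of $\beta$, we have $R(F)\subseteq\delta$ and $F_i(a)\in S$ for all $i\leq j$. If $j+1<n_l$, then $h_S(F,a)>j$, and the set $G$ given by $(*)$ violates (S2). So $j=n_l-1$, that is, $F_i(a)\in S$ for all $i<n_l$. By Lemma \ref{points}, $\F$ is $\cP$-fully capturing.
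\end{proof}

\begin{remark}
The recursion works for any sequence of sets $D_\delta\subseteq\delta$; guessing was used only to find $\delta$ at the end. So it also proves Todor\v{c}evi\'c's theorem \cite{T} that, in $ZFC$, every good type is the type of a construction scheme over $\omega_1$.
\end{remark}

\end{document}
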